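# A short proof of unconditional blow-up for gradient flows of discrete homogeneous functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Gallouët proved that all solutions of a one-dimensional particle system of Keller–Segel type blow up in finite time when the interaction strength is supercritical and avoids finitely many exceptional values. We give a one-page proof from the Jensen and Cauchy–Schwarz inequalities. It uses no analysis of clusters and no classification of critical points, and it shows that there are no exceptional values. The same argument rules out global free-energy solutions of the corresponding supercritical aggregation–diffusion equation on the line.

## 1. The result

Fix $N\ge2$, $m>1$ and $\chi>0$. Let
$$\mathcal R^N=\Big\{X\in\mathbb R^N:\ X_1<\dots<X_N,\ \sum_i X_i=0\Big\}.$$
For $X\in\mathcal R^N$, with gaps $d_k=X_{k+1}-X_k$, put
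$$U(X)=\sum_{k=1}^{N-1}d_k^{1-m},\qquad W(X)=2\sum_{i<j}(X_j-X_i)^{1-m},\qquad E=U-\chi W .$$
The energy is $F=E/(m-1)$. Its Euclidean gradient flow $\dot X=-\nabla F(X)$ is
$$\dot X_i=d_{i-1}^{-m}-d_i^{-m}+2\chi\sum_{j\ne i}\operatorname{sign}(j-i)\,|X_j-X_i|^{-m},\tag{1}$$
where the terms $d_0^{-m}$ and $d_N^{-m}$ are omitted. The threshold $C_N$ is defined by
$$\frac1{C_N}=\sup_{\mathcal R^N}\frac WU .$$
The supremum is at most $2(N-1)$, because $X_j-X_i\ge d_i$ for $i<j$.

> **Theorem 1.** Let $\chi>C_N$. For every initial datum in $\mathcal R^N$, the maximal existence time $T$ of (1) is finite, and $\min_k d_k(t)\to0$ as $t\uparrow T$.

### What was known

The best previous result is the main theorem of Calvez and Gallouët [CG, Theorem 1.4]. For $\chi>C_N$ it states the following.

1. If $\chi\ne C_p$ for all $p<N$, every solution blows up in finite time.
2. If $\chi=C_p$ for some $p<N$, either $X$ blows up in finite time, or $X/|X|$ blows up in infinite time. In the latter case, along subsequences, the fastest-collapsing clusters have exactly $p$ particles and converge after rescaling to the critical $p$-particle profile.

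I know of no proof other than theirs. It first shows that critical points of $F+\alpha|X|^2/2$, for $\alpha\ge0$, are minimizers. It then bounds the non-radial part of $\nabla F$ from below by contradiction. This requires splitting a degenerating sequence of configurations into clusters by rate of collapse, and expanding the energy and its gradient on each cluster. The exceptional values arise in that step.

### What is new

Theorem 1 contains both assertions above, and shows that the infinite-time alternative never occurs. The authors of [CG] did not expect a unified statement for all $\chi>C_N$.

The proof replaces the study of critical points and clusters by one observation. In every configuration, there is a gap across which attraction exceeds repulsion by the factor $\chi/C_N$. The centres of mass of the two sides of this gap therefore approach each other. This keeps the velocity a definite distance from that of any expanding dilation.

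Two ingredients are borrowed, and both are proved below.

- The Jensen computation in Lemma 2 is a form of Schur's test. It is used at critical points in [CG, Section 3], following [BCC]; see also [CC, CCH]. Here it is applied to an arbitrary configuration.
- The function $|X|^{m+1}$ and identity (4) come from [CG, Section 4], where the earlier use of this function by Dolbeault and Toscani is noted.

Section 2 is the complete proof of Theorem 1. The later sections are complements, and the proof does not depend on them.

## 2. Proof of Theorem 1

For $1\le k<N$, define the attraction across the $k$-th gap by
$$A_k=2\sum_{i\le k<j}(X_j-X_i)^{-m}.$$
When we add the first $k$ equations of (1), the forces among these $k$ particles cancel, leaving
$$\sum_{i\le k}\dot X_i=\chi A_k-d_k^{-m}.\tag{2}$$

**Lemma 2.** *For every $X\in\mathcal R^N$ there is an index $k$ with $d_k^mA_k\ge 1/C_N$.*

*Proof.* Let $V\in\mathcal R^N$ have gaps $v_k$, and let $i<j$. Apply Jensen's inequality to the convex function $s\mapsto s^{1-m}$, at the points $v_k/d_k$ with weights $d_k/(X_j-X_i)$, for $i\le k<j$. This gives
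$$(V_j-V_i)^{1-m}\le (X_j-X_i)^{-m}\sum_{k=i}^{j-1}d_k^m\,v_k^{1-m}.\tag{3}$$
Summing over $i<j$,
$$W(V)\le\sum_k d_k^mA_k\,v_k^{1-m}\le\Big(\max_k d_k^mA_k\Big)\,U(V).$$
Divide by $U(V)$ and take the supremum over $V$. ∎

**Step 1: a concave quantity.** Put $r=|X|$ and $f=r^{m+1}$. Let
$$P=\dot X-\frac{\dot r}{r}X$$
be the component of $\dot X$ orthogonal to $X$. Euler's identity for the $(1-m)$-homogeneous function $F$, and the equation $\dot X=-\nabla F$, give
$$r\dot r=E,\qquad \dot E=-(m-1)|\dot X|^2=-(m-1)\big(\dot r^2+|P|^2\big).$$
Hence $\dot f=(m+1)r^{m-1}E$. On differentiating again, the terms in $\dot r^2$ cancel:
$$\ddot f=-(m^2-1)\,r^{m-1}|P|^2.\tag{4}$$

Suppose that $T=\infty$. Then $f$ is positive and concave on $[0,\infty)$. So $\dot f\ge0$, hence $\dot r\ge0$, and $f(t)\le B(1+t)$ for some constant $B>0$.

**Step 2: a lower bound for $|P|$.** Let $\varepsilon=\chi/C_N-1>0$. At any given time, take $k$ from Lemma 2. Since $X$ is increasing with sum zero, $\sum_{i\le k}X_i<0$. Using Cauchy–Schwarz, then $\dot r\ge0$, then (2) with Lemma 2, and finally $d_k\le2r$, we get
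$$\sqrt N\,|P|\ \ge\ \sum_{i\le k}P_i\ \ge\ \sum_{i\le k}\dot X_i\ \ge\ \varepsilon\,d_k^{-m}\ \ge\ \varepsilon\,(2r)^{-m}.\tag{5}$$

**Step 3: conclusion.** By (4) and (5), with $c=(m^2-1)\varepsilon^2/(4^mN)$,
$$\ddot f\le-\frac cf\le-\frac{c}{B(1+t)}.$$
Integrating gives $\dot f\to-\infty$, which contradicts $\dot f\ge0$. Thus $T<\infty$.

By concavity of $f$, the solution is bounded on $[0,T)$. A maximal solution with $T<\infty$ eventually leaves every compact subset of $\mathcal R^N$, so $\min_kd_k\to0$. ∎

## 3. Two remarks on the exceptional values

**The lower bound in [CG].** For $|Y|=1$, put
$$H(Y)=|\nabla F(Y)+E(Y)Y|^2=|\nabla F(Y)|^2-E(Y)^2,$$
so that $H(X/r)=r^{2m}|P|^2$. Estimate (5) used only $\dot r\ge0$, that is, $E\ge0$. So for every $\chi>C_N$,
$$H(Y)\ge\frac{(\chi/C_N-1)^2}{4^mN}\qquad\text{whenever } Y\in\mathcal R^N,\ |Y|=1,\ E(Y)\ge0 .$$
Lemma 4.7(3) of [CG] states that the infimum of $H$ over this set is zero when $\chi=C_p>C_N$. The bound above corrects that statement. The argument in [CG] shows only that $\chi=C_p$ is necessary for the infimum to vanish, and their main theorem is unaffected.

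**The number of particles in a cluster.** The "exactly $p$ particles" clause of [CG, Theorem 1.4] belongs to the infinite-time alternative, which is where it is proved. It cannot be read as a claim about finite-time collisions, as the following example shows.

Take $N=5$ and $\chi=C_2=\frac12>C_5$. Nearest-neighbour forces then cancel, and symmetric solutions $X=(-b,-a,0,a,b)$ satisfy
$$\dot a=-(2a)^{-m}-(a+b)^{-m},\qquad \dot b-\dot a=(2a)^{-m}-b^{-m}-(2b)^{-m}.$$
In the region $b\ge4a$, the gap $a$ decreases and the gap $b-a$ increases. This region is therefore invariant, and for data in it exactly three particles collide, although $p=2$.

## 4. The threshold is sharp

For completeness we also recover the subcritical and critical results [CG, Theorems 1.3 and 1.5]. In [CG], the convergence below is stated under the additional assumption that $|X(t)|$ is bounded.

**Proposition 3.** *If $\chi\le C_N$, every solution of (1) is global. If $\chi=C_N$, then $F$ has a unique critical point of unit norm in $\mathcal R^N$, and $Y=X/|X|$ converges to it.*

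*Proof.* Identity (4) holds for every $\chi$. So, as at the end of Section 2, a solution is global if its gaps stay bounded below. For $\chi<C_N$ this follows from $(1-\chi/C_N)U\le E\le E(X(0))$.

For the critical case, put $K_1=0$ and $K_n=1/C_n$ for $n\ge2$. We first show by induction that $K_n$ is strictly increasing. We have $K_2=2>K_1$. Assume $K_1<\dots<K_n$. The largest gap of $X\in\mathcal R^n$ is at least $n^{-3/2}|X|$. Splitting $X$ at that gap gives
$$W(X)\le K_{n-1}U(X)+b_n|X|^{1-m},\tag{6}$$
where $b_n$ depends only on $n$ and $m$.

By (6), $U$ is bounded along any sequence of unit vectors with $W/U\to K_n$. The gaps are then bounded below, so $K_n$ is attained at some $V$. Add a particle at distance $L\to\infty$ to the right of $V$, and recentre. This increases $U$ by $L^{1-m}$ and $W$ by $(2n+o(1))L^{1-m}$. Since $K_n<2n$, we obtain $K_{n+1}>K_n$.

Now let $\chi=C_N$. Then $E\ge0$, so $r$ is nondecreasing. By (4), $E(Y)=\dot f/(m+1)$ is nonincreasing. By (6),
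$$(1-K_{N-1}/K_N)\,U(Y)\le E(Y)+C_Nb_N .$$
Thus $Y$ stays in a compact subset of $\mathcal R^N$. The gaps of $X=rY$ are bounded below, and $T=\infty$.

Identity (4) reads $\ddot f=-(m^2-1)H(Y)/f$. As in Step 3, $H(Y(t))$ cannot stay above a positive constant for all large $t$. So $Y$ has a limit point $Z$ with $-\nabla F(Z)=E(Z)Z$. Applying (2) and Lemma 2 at $Z$ gives $E(Z)\sum_{i\le k}Z_i\ge0$ for some $k<N$. Since this sum is negative and $E\ge0$, we get $E(Z)=0$. Hence $Z$ is critical, and $E(Y(t))\downarrow0$.

It remains to show that $Z$ is the only unit vector $V\in\mathcal R^N$ with $E(V)=0$. This covers all limit points of $Y$ and, by Euler's identity, all critical points of unit norm. By (2), at $Z$ we have $d_k^mA_k=1/C_N$ for every $k$. So $E(V)=0$ forces equality in every instance of (3) with $X=Z$. Strict convexity, for $(i,j)=(1,N)$, shows that $v_k/d_k$ is constant. Hence $V=Z$. ∎

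## 5. The same proof for the continuous equation

Let $1<m<2$. System (1) is a discretization of
$$\partial_t\rho=\partial_{xx}\rho^m+2\chi\,\partial_x\Big(\rho\,\partial_x\Big(\frac{|x|^{1-m}}{1-m}*\rho\Big)\Big),\qquad x\in\mathbb R.\tag{7}$$
The question motivating [CG] was whether all supercritical solutions of (7) break down, including those with positive energy. It is also discussed in [CCH], and I know of no earlier answer. For the Newtonian analogue in dimensions $d\ge3$, blow-up is known for negative energy [BCL], and comparison methods reach positive energy under radial symmetry [BK, Y].

For nonnegative $\rho\in L^1\cap L^m(\mathbb R)$, put
$$U=\int\rho^m,\qquad W=\iint|y-z|^{1-m}\rho(y)\rho(z)\,dy\,dz,\qquad E=U-\chi W .$$
The Hardy–Littlewood–Sobolev inequality [LL, Theorem 4.3] gives $W\le C\|\rho\|_{2/(3-m)}^2$. By interpolation, $W\le C\|\rho\|_1^{2-m}U$, and $W$ is continuous on $L^1\cap L^m$. Define $1/\chi_c=\sup W/U$, the supremum being over probability densities in $L^m$.

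The attraction across the point $x$ is
$$A(x)=2\iint_{y<x<z}(z-y)^{-m}\rho(y)\rho(z)\,dy\,dz .$$
By Fubini's theorem, $\int A=W$, and the usual symmetrized weak form of (7) is
$$\partial_t\rho=\partial_{xx}(\rho^m-\chi A).\tag{8}$$

A *global free-energy solution* is a measurable family $(\rho_t)_{t>0}$ of probability densities of mean zero with the following properties.

* The functions $U(\rho_t)$ and $r(t)^2=\int x^2\rho_t$ are locally bounded on $(0,\infty)$, and (8) holds in distributions.
* For almost every $t$, we have $\partial_x(\chi A-\rho^m)=\rho u$ with $u\in L^2(\rho\,dx)$. The dissipation $D=\int u^2\rho$ is locally integrable in $t$, and $\dot E\le-(m-1)D$ in distributions on $(0,\infty)$.

The last condition is the energy inequality between almost every pair of times.

> **Theorem 4.** If $\chi>\chi_c$, equation (7) has no global free-energy solution.

This is a non-existence statement in the class just defined. Local existence and the form of the singularity are not addressed here.

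*Proof.* Fix $\kappa\in(\chi_c,\chi)$. By density, there is a continuous, strictly positive probability density $w\in L^m$ with $\kappa W(w)>U(w)$. Multiply $w$ by $1-2\eta$, with $\eta\in(0,\frac12)$ so small that this inequality persists.

**The analogue of Lemma 2.** Let $\rho\in L^m$ be a probability density. Choose $a<b$ with $\int_{-\infty}^a\rho=\int_b^\infty\rho=\eta$. We claim that
$$\kappa A\ge\rho^m\quad\text{on a subset of $(a,b)$ of positive measure.}\tag{9}$$

Otherwise $\kappa A<\rho^m$, and in particular $\rho>0$, almost everywhere on $(a,b)$. Define $S:(a,b)\to\mathbb R$ by $\int_{-\infty}^{S(x)}w=\int_a^x\rho$. This is an increasing, locally absolutely continuous bijection, with $w(S)S'=\rho$ almost everywhere. Jensen's inequality gives
$$(S(z)-S(y))^{1-m}\le(z-y)^{-m}\int_y^z(S')^{1-m},\qquad a<y<z<b .$$
Integrate against $2\kappa\rho(y)\rho(z)$ and change variables:
$$\kappa W(w)\le\int_a^b\kappa A\,(S')^{1-m}\le\int_a^b\rho^m(S')^{1-m}=\int_a^bw(S)^mS'=U(w).$$
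This contradicts the choice of $w$, and proves (9).

**Step 1.** Suppose a global free-energy solution exists. Test (8) with $n^2\varphi(x/n)$, where $\varphi\in C_c^\infty$ equals $x^2$ near $0$, and let $n\to\infty$. Dominated convergence gives $\frac{d}{dt}r^2=2E$.

After modification on a null set of times, $E$ is nonincreasing and $r^2$ is positive and concave on $(0,\infty)$. Hence $E\ge0$. For $f=r^{m+1}$, the derivative $\dot f=(m+1)r^{m-1}E\ge0$ is the product of a locally Lipschitz function and a monotone function. The product rule gives, in the sense of measures,
$$\ddot f\le-(m^2-1)\,r^{m-1}\big(D-E^2/r^2\big).\tag{10}$$

**Step 2.** For almost every $t$, the function $g=\chi A-\rho^m$ is integrable, and so are $g'=\rho u$ and $xg'$. Therefore
$$g(x)=\int_{-\infty}^x\rho u\quad\text{for almost every }x,\qquad \int xu\rho=-\int g=E .$$
So $P=u-(E/r^2)x$ satisfies $\|P\|_{L^2(\rho)}^2=D-E^2/r^2$.

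Let $L=r\sqrt{2/\eta}$. By Chebyshev's inequality, the mass outside $[-L,L]$ is at most $\eta/2$. Each $x\in(a,b)$ thus has mass at least $\eta/2$ on each side of it within $[-L,L]$, so
$$A(x)\ge2(\eta/2)^2(2L)^{-m}.$$
Also $\int_{-\infty}^xy\rho(y)\,dy\le0$, because $\rho$ has mean zero. At almost every point $x$ of the set in (9), we obtain
$$\|P\|_{L^2(\rho)}\ \ge\ \int_{-\infty}^xP\rho\ \ge\ g(x)\ \ge\ (\chi-\kappa)A(x)\ \ge\ c_0\,r^{-m},$$
with $c_0>0$ independent of $t$.

**Step 3.** By (10), $\ddot f\le-(m^2-1)c_0^2/f$. In particular $f$ is concave, so $f\le B(1+t)$ for some $B$. Integrating from $t=1$ gives $\dot f\to-\infty$, which contradicts $\dot f\ge0$. ∎

## References

[BK] J. Bedrossian, I. C. Kim, *Global existence and finite time blow-up for critical Patlak–Keller–Segel models with inhomogeneous diffusion*, arXiv:1108.5301.

[BCC] A. Blanchet, V. Calvez, J. A. Carrillo, *Convergence of the mass-transport steepest descent scheme for the subcritical Patlak–Keller–Segel model*, SIAM J. Numer. Anal. 46 (2008).

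[BCL] A. Blanchet, J. A. Carrillo, P. Laurençot, *Critical mass for a Patlak–Keller–Segel model with degenerate diffusion in higher dimensions*, arXiv:0801.2310.

[CC] V. Calvez, J. A. Carrillo, *Refined asymptotics for the subcritical Keller–Segel system and related functional inequalities*, Proc. Amer. Math. Soc. 140 (2012).

[CCH] V. Calvez, J. A. Carrillo, F. Hoffmann, *The geometry of diffusing and self-attracting particles in a one-dimensional fair-competition regime*, arXiv:1612.08225.

[CG] V. Calvez, T. O. Gallouët, *Blow-up phenomena for gradient flows of discrete homogeneous functionals*, arXiv:1603.05380. Statements and numbering refer to the arXiv version.

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[Y] Y. Yao, *Asymptotic behavior for critical Patlak–Keller–Segel model and a repulsive–attractive aggregation equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).
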